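# Hardness of generating sets and subsystems in finite quasigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papadimitriou and Yannakakis (1996) considered the problem of finding a smallest generating set of a quasigroup from its multiplication table. Exhaustive search takes time $N^{O(\log N)}$ for order $N$, and they conjectured that the problem is complete for a class of limited nondeterminism. The case of groups has since been shown to be in P, while the general case has remained open. We prove that a polynomial-time algorithm would imply $\mathsf{FPT}=\mathsf{W}[1]$ and would solve 3SAT with $n$ clauses in time $2^{O(\sqrt n)}$. This holds already for Steiner triple systems. We also rule out constant-factor approximation unless Clique has a randomized FPT algorithm. Finally, we obtain the same lower bounds as in the exact case for finding a Steiner subsystem of prescribed order.

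## 1 Introduction

Small generating sets are a basic tool for computing with algebraic structures given by tables. A *quasigroup* is a finite set with a binary operation whose table is a Latin square. A proper subquasigroup contains at most half of the elements. Hence a quasigroup $Q$ of order $N$ has a generating set of size at most $\log_2N+1$. This fact underlies Miller's isomorphism test [13]. It also gives an $N^{\log_2N+O(1)}$-time algorithm for the *minimum generating set problem* MGS: given the table of $Q$ and a number $k$, decide whether $d(Q)\le k$. Here $d(Q)$ is the least size of a generating set.

Can this search be avoided? Papadimitriou and Yannakakis [15] conjectured that MGS is complete for $\beta_2\mathsf P$, which is polynomial time with $O(\log^2N)$ nondeterministic bits. For groups, the search is unnecessary: Arvind and Torán [1] gave a polynomial-time algorithm in the nilpotent case, and Lucchini and Thakkar [12] gave one for all groups. Whether MGS is in P for quasigroups has remained open.

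**Contribution.** We answer this question negatively under standard assumptions. Our instances are Steiner quasigroups, that is, Steiner triple systems. We also treat the problem Subsystem: given a Steiner triple system and a number $w$, decide whether there is a subsystem with exactly $w$ points.

> **Corollary A.** The following hold even when the input is restricted to Steiner quasigroups.
>
> 1. If MGS is in P, then $\mathsf{FPT}=\mathsf{W}[1]$, and 3SAT with $n$ clauses can be solved in time $2^{O(\sqrt n)}$.
> 2. If $d(Q)$ can be approximated within a constant factor in polynomial time, then Clique has a randomized FPT algorithm.
> 3. Both conclusions of part 1 also follow if Subsystem is in P.

We know of no earlier superpolynomial lower bound, conditional or otherwise, for either problem. We do not prove the $\beta_2\mathsf P$-completeness conjectured in [15]. What we establish is the intractability that this conjecture predicts.

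**General approach.** The guiding idea comes from Weiß's lower bound for equations over solvable groups [16]. There, a conjunction of $k$ conditions is expressed by an iterated commutator of length $2^{O(k)}$. This is too expensive for the $n$ edges of a coloring instance. Weiß therefore splits the edges into $\sqrt n$ batches of size $\sqrt n$ and uses two levels of conjunctions. The resulting equation has length $2^{O(\sqrt n)}$, which yields a quasipolynomial lower bound.

We carry this two-level scheme over to generating sets. The conjunction inside a batch becomes a lookup table. The conjunction of the batches becomes a chain of subsystems, along which the closure of the generators advances one step for each satisfied batch. Every step triples the order of the quasigroup, much as every commutator doubles the length of a word.

One difficulty is new. An equation can mention a variable any number of times, so its batches share variables for free. In our setting, each of the $O(\sqrt n)$ steps inspects a single element, which holds only $O(\sqrt n)$ bits. We enforce consistency between the batches with a Walsh transform over $\mathbb F_3$.

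**Outline.** Section 2 provides two ways of building Steiner quasigroups and describes their subsystems. Section 3 introduces a problem about affine maps and carries out the batching. Section 4 reduces this problem to MGS. Section 5 derives Corollary A.

**Related work on generating sets.** The closest work is by Collins, Grochow, Levet and Weiß [5]. They place MGS in $\mathsf{quasiAC}^0$, which refutes the conjecture of [15] for $\mathsf{quasiAC}^0$ reductions but does not decide membership in P. Colbourn, Colbourn and Stinson [3] give a quasipolynomial algorithm for Subsystem. Their NP-completeness result concerns designs in which a pair of points lies in several blocks.

Subexponential reductions of the kind used in [16] were found independently by Idziak, Kawałek and Krzaczkowski [7]. Such a reduction has recently been given for hypergraph dualization [8].

Several of our ingredients are known. The product construction and the switching of triples in Section 2 are classical in design theory [4]. The partition in Proposition 4 is a harmonious coloring [9], and similar groupings are used for lower bounds in [6]. Encoding edges as sums in a Sidon set goes back to Babai and Sós [2]. Linear combinations of vertex codes and random projections appear in Lin's work on Clique [10]. The gap in Section 5.1 comes from [11].

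## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$, and $\langle\cdot\rangle$ denotes linear span.

**Complexity.** An FPT algorithm runs in time $f(k)\,n^{O(1)}$, where $k$ is the parameter and $f$ is computable. Clique, parameterized by the clique size, is $\mathsf W[1]$-complete. We also use the textbook polynomial-time reduction that turns a 3SAT instance with $n$ clauses into a 3-Coloring instance with $O(n)$ edges.

**Hypotheses.** The lower bound of [16] assumes the exponential time hypothesis, whose refutation has recently been announced [14]. We do not assume it. For parts 1 and 3 of Corollary A, it suffices that $\mathsf{FPT}\neq\mathsf W[1]$, or that 3SAT has no $2^{O(\sqrt n)}$-time algorithm.

**Steiner quasigroups.** An operation $\circ$ is *Steiner* if
$$x\circ x=x,\qquad x\circ y=y\circ x,\qquad x\circ(x\circ y)=y.$$
Such an operation defines a quasigroup, and the sets $\{x,y,x\circ y\}$ with $x\ne y$ form a Steiner triple system. A *subsystem* is a nonempty subset closed under $\circ$.

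On an $\mathbb F_3$-vector space, $x\circ y=-x-y$ is Steiner. Its triples are the affine lines, and its subsystems are the affine subspaces. A map between $\mathbb F_3$-spaces whose values sum to zero on every line is affine. Indeed, interpolate it by an affine map on an affine basis. The set on which the two maps agree is a subsystem containing this basis.

**Fibered systems.** Let $T=\mathbb F_3^k$ and let $X$ be a finite abelian group. Choose a Steiner operation $\circ_t$ on $X$ for each $t\in T$, and an element $c_\ell\in X$ for each line $\ell\subseteq T$. The associated *fibered system* on $T\times X$ is given by
$$
(t,x)\circ(t',x')=\begin{cases}(t,\;x\circ_t x')&\text{if }t=t',\\ (-t-t',\;c_\ell-x-x')&\text{if }t\ne t'\text{ and }\ell=\{t,t',-t-t'\}.\end{cases}
$$
This operation is Steiner, and the projection to $T$ is a homomorphism. For a subsystem $H$, let $\bar H$ be its projection, which is an affine subspace of $T$. Put $H_t=\{x\mid (t,x)\in H\}$. This set is closed under $\circ_t$.

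**Lemma 1.** *Let $H$ be a subsystem with $|\bar H|>1$. There is a subgroup $U\le X$ such that every $H_t$ with $t\in\bar H$ is a coset of $U$. For each line $\ell\subseteq\bar H$, we have $\sum_{t\in\ell}H_t=c_\ell+U$ in $X/U$.*

*Proof.* Let $\ell=\{t,t',t''\}\subseteq\bar H$ be a line. Then $c_\ell-H_t-H_{t'}\subseteq H_{t''}$, so $|H_t|\le|H_{t''}|$. By symmetry, all nonempty fibers have the same size. Consequently $H_t+x'=c_\ell-H_{t''}$ for every $x'\in H_{t'}$.

It follows that $H_{t'}-H_{t'}$ lies in the subgroup $U_t=\{u\mid H_t+u=H_t\}$. Thus $|U_t|\ge|H_t|$. Since $H_t$ is a union of cosets of $U_t$, it is a single coset. Now $U_{t'}=H_{t'}-H_{t'}\subseteq U_t$, and by symmetry all these subgroups coincide. The last assertion follows from the first inclusion. ∎

Suppose now that $k\ge2$ and that $X$ is an $\mathbb F_3$-space. We say that the system is *marked by* $e\in X$ if $c_{\ell_0}=e$ for one line $\ell_0$ and $c_\ell=0$ for all other lines. For an affine map $\lambda\colon T\to X$ and a subspace $U\le X$, put
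$$H(\lambda,U)=\{(t,x)\mid x\in\lambda(t)+U\}.$$

**Lemma 2.** *Consider a fibered system marked by $e$, and let $\lambda\colon T\to X$ be affine.*

1. *If $e\in U$ and each coset $\lambda(t)+U$ is closed under $\circ_t$, then $H(\lambda,U)$ is a subsystem.*
2. *If a subsystem $H$ contains $(t,\lambda(t))$ for all $t$ in some affine basis of $T$, then $H=H(\lambda,U)$ for a subspace $U$ containing $e$.*

*Proof.* Part 1 holds because the values of $\lambda$ sum to zero on each line.

In part 2 we have $\bar H=T$. Let $U$ be given by Lemma 1, and choose a plane $\Pi\supseteq\ell_0$. Partitioning $\Pi$ into the three lines parallel to $\ell_0$ gives $\sum_{t\in\Pi}H_t=e+U$. Partitioning it into three lines of another direction gives $\sum_{t\in\Pi}H_t=U$. Hence $e\in U$.

Therefore the map $t\mapsto H_t\in X/U$ sums to zero on every line, so it is affine. It agrees with $t\mapsto\lambda(t)+U$ on an affine basis, and thus everywhere. ∎

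**Rules.** The operations $\circ_t$ will make one direction produce another. Let $X$ be an $\mathbb F_3$-space. A *rule* is a triple $(w,e,A)$, where $w,e\in X$ are linearly independent and $A\subseteq X$ is a possibly empty union of cosets of $\langle w,e\rangle$. Its *trigger set* is $\{w,-w\}+\langle e\rangle$. The rule *applies* to $(x,x')$ if $x\in A$ and $x-x'$ lies in the trigger set.

Given rules with pairwise disjoint trigger sets, define
$$
x\circ x'=\begin{cases}-x-x'+e&\text{if a rule }(w,e,A)\text{ applies to }(x,x'),\\ -x-x'&\text{otherwise.}\end{cases}
$$

**Lemma 3.** *This operation is Steiner. A coset $Y$ of a subspace $U$ is closed under it if and only if every rule $(w,e,A)$ satisfies*
$$Y\cap A\ne\emptyset\ \text{ and }\ U\cap(w+\langle e\rangle)\ne\emptyset\quad\Longrightarrow\quad e\in U.$$

*Proof.* No rule applies to $(x,x)$, and a rule applies to $(x,x')$ exactly when it applies to $(x',x)$. This gives idempotence and commutativity.

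Let $x''=x\circ x'$. If no rule applies to $(x,x')$, then $x-x''=-(x-x')$, so none applies to $(x,x'')$. If $(w,e,A)$ applies, then $x-x''=-(x-x')-e$, so the same rule applies to $(x,x'')$. In both cases $x\circ x''=x'$.

Finally, $-x-x'\in Y$ for all $x,x'\in Y$. So $Y$ is closed exactly when $e\in U$ for each rule that applies to some pair from $Y$. The premise of the implication says that there is such a pair. ∎

## 3 Affine sections and batching

An instance of Affine Section consists of dimensions $k\ge2$ and $D\ge1$, together with $m\ge1$ *checks* $(t_j,C_j)$. Here $t_j\in\mathbb F_3^k$, and $C_j\subseteq\m athbb F_3^D$ is listed explicitly. A *solution* is an affine map $\lambda\colon\mathbb F_3^k\to\mathbb F_3^D$ with $\lambda(t_j)\in C_j$ for all $j$. The check $(0,\{0\})$ forces $\lambda$ to be linear.

Our quasigroups will have order exponential in $k+D+m$, so all three numbers must be small.

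**Proposition 4.** *Given a graph with $n\ge1$ edges, one can compute in time $2^{O(\sqrt n)}$ an instance of Affine Section with $k,D,m\in O(\sqrt n)$ that has a solution if and only if the graph is 3-colorable.*

*Proof.* Discard isolated vertices, and replace each vertex by a path with one copy for every incident edge. Call the path edges *equality edges* and the original edges *inequality edges*. The new graph has $2n$ vertices and degree at most three. We ask for a coloring by $\mathbb F_3$ that respects both kinds of edges.

*Forming batches.* Let $B=\lceil\sqrt{2n}\rceil$, and let $q$ be the least power of two greater than $19B$. We distribute the vertices among $q$ batches such that

- each batch has at most $B$ vertices,
- vertices at distance one or two lie in different batches, and
- any two batches are joined by at most one edge.

Place the vertices one at a time. For the next vertex $u$, avoid the following batches:

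- the at most $B$ full batches,
- the at most nine batches containing a vertex within distance two of $u$, and
- the at most $9B$ batches already joined to the batch of a placed neighbor of $u$.

Since $10B+9<q$, some batch remains. The placed neighbors of $u$ lie in distinct batches, so all three conditions are preserved.

Index the batches by the group $G=\mathbb F_2^{\log_2q}$. An edge between batches $i$ and $i'$ gets the *label* $i+i'$. Each batch is incident with at most one edge of each label.

*Checks for the batches.* Take $T=\mathbb F_3^G$ with standard basis $(b_i)_{i\in G}$, and $V=\mathbb F_3^G\times\mathbb F_3^G$. We include the check $(0,\{0\})$ and write $\lambda(b_i)=(y_i,z_i)$. The entry $y_{i,g}$ is meant to be the color that batch $i$ sends along its edge with label $g$. The entry $z_{i,g}$ is meant to be the color it receives.

Let $C_i$ consist of the pairs $(y,z)\in V$ for which there is a coloring $c$ of batch $i$ with the following property. For every edge with label $g$ and an endpoint $u$ in batch $i$, we have $y_g=c(u)$. Moreover, $z_g=c(u)$ if it is an equality edge, and $z_g\ne c(u)$ if it is an inequality edge. We include the checks $(b_i,C_i)$ for all $i\in G$.

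*Checks for consistency.* It remains to enforce the $q^2$ equations
$$z_{i,g}=y_{i+g,g}\qquad(i,g\in G)\tag{1}$$
with only $q$ checks. For $h\in G$, let $\chi_h(g)=(-1)^{h\cdot g}\in\mathbb F_3$. Include the check with point $\sum_i\chi_h(i)b_i$ and set
$$\{(y,z)\in V\mid z_g=\chi_h(g)\,y_g\text{ for all }g\in G\}.$$
It says that, for all $g$,
$$\sum_i\chi_h(i)\,z_{i,g}=\chi_h(g)\sum_i\chi_h(i)\,y_{i,g}=\sum_i\chi_h(i)\,y_{i+g,g}.$$
The matrix $(\chi_h(i))_{h,i}$ squares to $q$ times the identity, so it is invertible over $\mathbb F_3$. These $q$ checks are therefore equivalent to (1).

*Correctness.* Given a valid coloring, let $y_{i,g}$ be the color sent by batch $i$ along label $g$, or $0$ if there is no such edge. Define $z$ by (1). All checks hold.

Conversely, given a solution, combine the colorings that witness $(y_i,z_i)\in C_i$. Consider an edge $\{u,u'\}$ with $u$ in batch $i$ and $u'$ in batch $i+g$. By (1), we have $z_{i,g}=y_{i+g,g}=c(u')$. So the definition of $C_i$ ensures that the edge is respected.

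We have $k=q$, $D=2q$ and $m=2q+1$. Each set can be listed by exhaustive search in time $2^{O(q)}$. ∎

**Proposition 5.** *Given a graph with $n\geq2$ vertices and a number $2\le k\le n$, one can compute in polynomial time an instance of Affine Section that has a solution if and only if the graph has a $k$-clique. Its parameters are $k$, $D$ and $m=1+k+\binom k2$, where $3^D\le9n^2$.*

*Proof.* Identify the vertices with elements of a field $\mathbb F_{3^s}$, where $n\le3^s\le3n$. Put $\sigma(u)=(u,u^2)\in\mathbb F_3^{2s}$. The sum $\sigma(u)+\sigma(u')$ determines $u+u'$ and $uu'$, and hence the multiset $\{u,u'\}$.

Let $b_1,\dots,b_k$ be the standard basis of $\mathbb F_3^k$. Require that $\lambda(0)=0$, and that each $\lambda(b_i)$ equals $\sigma(u_i)$ for some vertex $u_i$. For $i<j$, require that $\lambda(b_i+b_j)$ equals $\sigma(u)+\sigma(u')$ for some edge $\{u,u'\}$. The solutions correspond exactly to the ordered $k$-cliques $(u_1,\dots,u_k)$. ∎

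## 4 Reducing Affine Section to generating sets

**Theorem 6.** *Given an instance of Affine Section, one can construct a Steiner quasigroup $Q$ of order $3^{k+m+D+1}$ such that $d(Q)\le k+1$ if and only if the instance has a solution. The construction takes time polynomial in $|Q|$ and the input length.*

**Proof outline.** We use a fibered system over $T=\mathbb F_3^k$ whose fiber $X$ has a basis $e_1,\dots,e_r$. A generating set of size $k+1$ must project to an affine basis of $T$, so it selects an affine map $\lambda\colon T\to X$. By Lemma 2, its closure has the form $H(\lambda,U)$. We arrange that

- (A) $U$ always contains $e_1$;
- (B) for $j\le m$, the direction $e_j$ produces $e_{j+1}$ exactly when check $j$ is satisfied;
- (C) the direction $e_{m+1}$ produces all remaining directions.

Thus $U$ reaches $X$ precisely when all checks hold.

*Proof.* Let $r=m+1+D$ and $X=\mathbb F_3^r$, with standard basis $e_1,\dots,e_r$. Let $v\colon X\to\mathbb F_3^D$ be the projection to the last $D$ coordinates. For $t\in T$, define $\circ_t$ by the rules $(e_i,e_{i+1},A_{t,i})$ for $1\le i<r$, where
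$$
A_{t,i}=\begin{cases}v^{-1}(C_i)&\text{if }i\le m\text{ and }t=t_i,\\ \emptyset&\text{if }i\le m\text{ and }t\ne t_i,\\ X&\text{if }i>m.\end{cases}
$$
These are rules because $v(e_i)=v(e_{i+1})=0$ for $i\le m$. Every vector in the $i$-th trigger set has its first nonzero coordinate at position $i$, so the trigger sets are disjoint. Let $Q$ be the resulting fibered system, marked by $e_1$. Its table can be written down within the stated time.

Suppose that $\lambda_0$ is a solution. Let $\lambda(t)\in X$ have $m+1$ leading zeros followed by $\lambda_0(t)$. Let $H$ be generated by the $k+1$ points $(t,\lambda(t))$, where $t$ runs through an affine basis of $T$. By Lemma 2, we have $H=H(\lambda,U)$ with $e_1\in U$.

Assume that $e_i\in U$ and $i<r$. Choose $t=t_i$ if $i\le m$, and choose any $t$ otherwise. In both cases $\lambda(t)\in A_{t,i}$. Since $\lambda(t)+U$ is closed under $\circ_t$, Lemma 3 gives $e_{i+1}\in U$. By induction $U=X$, so $H=Q$.

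Now suppose that there is no solution, but that $Q$ is generated by at most $k+1$ points. Their projections generate $T$, so they form an affine basis. Let $\lambda\colon T\to X$ be the affine map whose graph contains these points. The affine map $t\mapsto v(\lambda(t))$ violates some check $j$. Put $U=\langle e_1,\dots,e_j\rangle$.

We verify the condition of Lemma 3 for the coset $\lambda(t)+U$ and the $i$-th rule of $\circ_t$.

- If $i<j$, then $e_{i+1}\in U$.
- If $i>j$, then $U$ does not meet $e_i+\langle e_{i+1}\rangle$.
- If $i=j$, then the coset does not meet $A_{t,j}$. This is clear for $t\ne t_j$. For $t=t_j$, it follows from $v(U)=0$ and $v(\lambda(t_j))\notin C_j$.

Since $e_1\in U$, Lemma 2 shows that $H(\lambda,U)$ is a subsystem. It contains the generators, and it is proper because $j<r$. This is a contradiction. ∎

## 5 Consequences

**Theorem 7** (Corollary A, part 1)**.** *The following hold for MGS on Steiner quasigroups of order $N$.*

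1. *The problem is $\mathsf W[1]$-hard when parameterized by the number of generators.*
2. *An algorithm with running time $2^{O(\log^cN)}$, where $c\ge1$, solves 3SAT with $n$ clauses in time $2^{O(n^{c/2})}$.*

*Proof.* Proposition 5 and Theorem 6 turn a $k$-Clique instance with $n$ vertices into a quasigroup of order $2^{O(k^2)}n^2$, with parameter $k+1$. This proves part 1. Proposition 4 and Theorem 6 turn a 3SAT instance with $n$ clauses into a quasigroup of order $2^{O(\sqrt n)}$, in time $2^{O(\sqrt n)}$. This proves part 2. ∎

The quasipolynomial algorithm shows that MGS is not NP-hard unless NP has quasipolynomial-time algorithms. If we exclude this and assume $\mathsf{FPT}\ne\mathsf W[1]$, then MGS is NP-intermediate.

**Loops.** Adjoin an identity $1$ to a Steiner quasigroup, and redefine $x\circ x=1$. The result is a commutative loop whose nontrivial subloops are the subsystems together with $1$. Hence all our lower bounds for generating sets also hold for commutative loops.

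### 5.1 Approximation

In Theorem 6, one extra generator can supply $e_{m+1}$ and bypass every check. To obtain a gap, we replace each link of the chain by a large block of directions.

A *list assignment* for a binary constraint satisfaction problem (CSP) gives each variable a nonempty set of values. It *satisfies* a constraint if some pair of values from the two lists does. We use the following result, known as the Average Baby PIH.

**Theorem 8** (Liu, Chen, Li, Lin and Zheng [11])**.** *Fix $\rho>1$. Given a binary CSP with $k$ variables over a finite alphabet, it is $\mathsf W[1]$-hard, with parameter $k$, to distinguish the following cases.*

- *The CSP is satisfiable.*
- *Every list assignment satisfying all constraints has total size greater than $\rho k$.*

Intersecting the constraints on the same pair of variables preserves both cases. So we may assume that the number $m$ of constraints is at most $k^2$.

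**Lemma 9.** *Fix an integer $C\ge1$. Consider an instance of Theorem 8 with $\rho=32C+1$ and alphabet $\Sigma$. Put $K=C(k+3)$, $\Lambda=[k]\times\Sigma$ and $D=2K+2+\lceil4\log_3|\Lambda|\rceil$. A randomized FPT algorithm produces sets $S_1,\dots,S_m\subseteq\mathbb F_3^D$ with these properties.*

1. *In the first case, some subspace of dimension at most $k$ meets every $S_j$.*
2. *In the second case, with probability at least $2/3$, no subspace of dimension at most $2K$ meets every $S_j$.*

*Proof.* Choose $\sigma\colon\Lambda\to\mathbb F_3^D$ uniformly at random. If constraint $j$ concerns the variables $i$ and $i'$, let $S_j$ consist of the vectors $\sigma(i,a)+\sigma(i',a')$ for its allowed pairs $(a,a')$. A satisfying assignment $(a_i)$ gives the subspace $\langle\sigma(1,a_1),\dots,\sigma(k,a_k)\rangle$, which proves part 1.

In the second case, suppose that a subspace $W$ meets every $S_j$. For each $j$, choose an allowed pair whose sum lies in $W$. These pairs are the edges of a graph on $\Lambda$. Its non-isolated vertices, together with at most $k$ further elements, form a list assignment satisfying all constraints. So there are more than $32Ck\ge8K$ non-isolated vertices. The graph therefore contains a forest with $4K$ edges, all of whose edge sums lie in $W$.

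The edge sums of a fixed forest are independent and uniform, as one sees by removing leaves. They span a space of dimension at most $2K$ only if some $2K$ of them span the others. This has probability at most $2^{4K}(3^{2K-D})^{2K}$. There are at most $|\Lambda|^{8K}$ such forests. Hence the failure probability is at most
$$\bigl(4\,|\Lambda|^4\,3^{2K-D}\bigr)^{2K}\le(4/9)^{2K}<1/3.\qquad∎$$

**Theorem 10** (Corollary A, part 2)**.** *For every integer $C\ge1$, distinguishing $d(Q)\le k'$ from $d(Q)>Ck'$ for Steiner quasigroups $Q$ is $\mathsf W[1]$-hard under randomized FPT reductions, with parameter $k'$.*

*Proof.* Take the sets from Lemma 9 and put $k'=k+3$, so that $K=Ck'$. Let $L$ be the least integer with $L>2K$ and $3^L>(3(2L+D))^{2K}$. Then $L=O(K\log D)$.

Choose $w_1,\dots,w_{L+D}\in\mathbb F_3^L$ such that

$(*)$ any $2K+1$ vectors among the $w_a$ and the standard basis vectors are linearly independent.

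A greedy choice works, because each new vector has to avoid at most $(3(2L+D))^{2K}$ linear combinations of earlier ones.

*Construction.* Let $X=F_1\oplus\dots\oplus F_{m+2}$, where $F_i=\mathbb F_3^L$ for $i\le m+1$ and $F_{m+2}=\mathbb F_3^D$. Let $v$ be the projection to $F_{m+2}$. Write $e_{i,a}$ for the standard basis vectors of $F_i$. For $i\le m+1$, write $w_{i,a}$ for the copy of $w_a$ in $F_i$. We use three families of rules:

- (a) $(e_{1,a},\,e_{1,a+1},\,X)$ for $1\le a<L$;
- (b) $(w_{i,a},\,e_{i+1,a},\,v^{-1}(S_i))$ for $i\in[m]$ and $a\in[L]$;
- (c) $(w_{m+1,a},\,e_{m+2,a},\,X)$ for $a\in[D]$.

In a trigger set from (b) or (c), every vector has first nonzero block $\pm w_{i,a}$. In a trigger set from (a), every vector lies in $F_1$, has its first nonzero coordinate at position $a$, and has at most two nonzero coordinates. By $(*)$, all trigger sets are disjoint.

Let $Q$ be the fibered system over $T=\mathbb F_3^2$ that uses these rules in every fiber and is marked by $e_{1,1}$. For fixed $C$, we have $3^D=2^{O(k)}|\Lambda|^4$ and $3^{(m+1)L}=D^{O(k^3)}$. As $D=O(k+\log|\Lambda|)$, the construction takes FPT time.

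*The first case.* Suppose that $\langle u_1,\dots,u_k\rangle\le F_{m+2}$ meets every $S_j$. Take as generators the points $(0,u_i)$, together with the three points $(t,0)$ for $t$ in an affine basis of $T$. By Lemma 2 with $\lambda=0$, their closure is $T\times U$, where $U$ contains $e_{1,1}$ and all $u_i$. In particular, $U$ meets every $v^{-1}(S_j)$.

Now apply Lemma 3. The rules (a) give $F_1\le U$. The rules (b) give $F_2,\dots,F_{m+1}\le U$ in turn, and the rules (c) give $F_{m+2}\le U$. Thus $d(Q)\le k+3$.

*The second case.* Suppose that no subspace of dimension at most $2K$ meets every $S_j$. Consider any set of at most $K$ points of $Q$. Let $P_i\le F_i$ be the span of their $F_i$-components, so $\dim P_i\le K$. Starting from $I_1=\emptyset$, define
$$R_i=P_i+\langle e_{i,a}\mid a\in I_i\rangle,\qquad I_{i+1}=\{a\in[\dim F_{i+1}]\mid w_{i,a}\in R_i\}.$$

We claim that $|I_i|\le K$ for all $i$. Suppose that $|I_i|\le K$ but $|I_{i+1}|>K$. By $(*)$, the space $R_i$ then contains $|I_i|+K+1$ independent vectors. This contradicts $\dim R_i\le K+|I_i|$.

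Hence $\dim R_i\le2K$ for all $i$, and so $R_{m+2}$ misses some $S_j$. Put
$$U=F_1\oplus\dots\oplus F_j\oplus R_{j+1}\oplus\dots\oplus R_{m+2}.$$
We check the condition of Lemma 3 for $U$.

- For the rules (a), and the rules (b) with $i<j$, the produced vector lies in $U$.
- For the rules (b) with $i=j$, the space $U$ misses $v^{-1}(S_j)$.
- For every remaining rule, suppose that $U$ meets $w_{i,a}+\langle e_{i+1,a}\rangle$. Then $w_{i,a}\in R_i$, and therefore $e_{i+1,a}\in R_{i+1}\le U$.

By Lemma 2, $T\times U$ is a subsystem. It contains the given points, and it is proper because $\dim R_{m+1}\le2K<L$. Thus $d(Q)>K$. ∎

### 5.2 Subsystems of prescribed order

For Subsystem we reverse the role of the checks: a violated check destroys a subsystem. No chain is needed, so the order does not depend on $m$.

**Theorem 11.** *Given an instance of Affine Section with $k\ge D+3$, one can construct a Steiner quasigroup $Q$ of order $49\cdot3^{k+D}$ that has a subsystem of order $7\cdot3^k$ if and only if the instance has a solution. The construction takes time polynomial in $|Q|$ and the input length.*

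*Proof.* Let $Z=\mathbb Z/49\mathbb Z$ and $Z_0=7Z$. The direct square of the Steiner quasigroup of order seven has a subsystem with seven points. Exchanging one of these points for an outside point gives a set that is not closed. By relabeling, we obtain two Steiner operations on $Z$: an *open* one, under which $Z_0$ is closed, and a *blocked* one, under which it is not.

Let $T=\mathbb F_3^k$, $V=\mathbb F_3^D$ and $X=V\times Z$. For $t\in T$, define $\circ_t$ on $X$ as a fibered system over $V$ with fiber $Z$, in which every line has constant $1$. Over the point $u\in V$, use the blocked operation if some check has $t_j=t$ and $u\notin C_j$. Otherwise use the open one. Let $Q$ be the fibered system over $T$ with these operations and all line constants $0$.

If $\lambda$ is a solution, then $\{(t,\lambda(t),z)\mid t\in T,\ z\in Z_0\}$ is a subsystem of the required order.

Conversely, let $H$ be a subsystem of order $7\cdot3^k$. As $k\ge D+3$, we have $|H|>3|X|$. Thus $\bar H$ has dimension $a\ge2$. Let $U$ be given by Lemma 1, so that $3^a|U|=7\cdot3^k$. Since $|V|$ and $|Z|$ are coprime, $U=U'\times Z_0$ for some $U'\le V$.

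Let $\nu(t)\in Z/Z_0$ be the second component of the coset $H_t$. By Lemma 1, $\nu$ sums to zero on each line of $\bar H$. Given $t\in\bar H$, choose a plane $\Pi\subseteq\bar H$ through $t$. Summing over three parallel lines gives $\sum_\Pi\nu=0$. Summing over the four lines through $t$ gives $3\nu(t)+\sum_\Pi\nu=0$. Since $3$ is invertible modulo $7$, we get $\nu(t)=0$. Thus every point of $H$ has its last coordinate in $Z_0$.

If $U'\ne0$, then a fiber $H_t$ contains points $(u,z)$ and $(u',z')$ with $u\ne u'$. Their product has last coordinate $1-z-z'\notin Z_0$, which is impossible. So $U'=0$ and $a=k$.

It follows that $H_t=\{\lambda(t)\}\times Z_0$ for a map $\lambda\colon T\to V$. By Lemma 1, $\lambda$ sums to zero on every line, so it is affine. Each $H_{t_j}$ is closed, so the operation over $(t_j,\lambda(t_j))$ is open. Hence $\lambda(t_j)\in C_j$ for all $j$. ∎

Adding unused coordinates to $\mathbb F_3^k$ does not affect solvability, so we can always arrange that $k\ge D+3$. Proposition 4 then gives instances of Subsystem of order $2^{O(\sqrt n)}$ for 3SAT with $n$ clauses. Proposition 5 gives instances of order $2^{O(k)}n^{O(1)}$ for $k$-Clique. This proves part 3 of Corollary A. It also shows that finding a clique of logarithmic size reduces to Subsystem in polynomial time.

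## 6 Conclusion

The polynomial-time algorithm for minimum generating sets of groups does not extend to quasigroups, or even to commutative loops, unless $\mathsf{FPT}=\mathsf W[1]$. Under the same assumption, Steiner subsystems of prescribed order cannot be found in polynomial time.

The completeness conjecture of Papadimitriou and Yannakakis remains open for polynomial-time reductions. Our construction makes only $O(\log N)$ checks, whereas a general $\beta_2\mathsf P$ verifier may run for polynomially many steps. It also remains to close the gap between the constant factors excluded by Theorem 10 and the trivial approximation ratio $O(\log N)$, and to remove the randomness from Lemma 9.

## References

1. V. Arvind and J. Torán. The complexity of quasigroup isomorphism and the minimum generating set problem. *ISAAC 2006*.
2. L. Babai and V. T. Sós. Sidon sets in groups and induced subgraphs of Cayley graphs. *European J. Combin.* 6, 1985.
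3. C. J. Colbourn, M. J. Colbourn and D. R. Stinson. The computational complexity of finding subdesigns in combinatorial designs. *Ann. Discrete Math.* 26, 1985.
4. C. J. Colbourn and A. Rosa. *Triple Systems*. Oxford University Press, 1999.
5. N. A. Collins, J. A. Grochow, M. Levet and A. Weiß. Constant depth circuit complexity for generating quasigroups. *ISSAC 2024*.
6. M. Cygan, F. V. Fomin, A. Golovnev, A. S. Kulikov, I. Mihajlin, J. Pachocki and A. Socała. Tight lower bounds on graph embedding problems. *J. ACM* 64(3), 2017.
7. P. Idziak, P. Kawałek and J. Krzaczkowski. Intermediate problems in modular circuits satisfiability. *LICS 2020*. arXiv:2002.08626.
8. Y. Kobayashi, K. Kurita and K. Wasa. An ETH-based quasipolynomial lower bound for Dualization. arXiv:2610.11473, 2026.
9. S.-M. Lee and J. Mitchem. An upper bound for the harmonious chromatic number of a graph. *J. Graph Theory* 11, 1987.
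10. B. Lin. Constant approximating $k$-clique is W[1]-hard. *STOC 2021*.
11. Y. Liu, Y. Chen, S. Li, B. Lin and X. Zheng. On Average Baby PIH and its applications. *STACS 2025*.
12. A. Lucchini and D. Thakkar. The minimum generating set problem. *J. Algebra* 640, 2024.
13. G. L. Miller. On the $n^{\log n}$ isomorphism technique. *STOC 1978*.
14. OpenAI. The Exponential Time Hypothesis is false. Preprint, 2026.
15. C. H. Papadimitriou and M. Yannakakis. On limited nondeterminism and the complexity of the V-C dimension. *J. Comput. System Sci.* 53(2), 1996.
16. A. Weiß. Hardness of equations over finite solvable groups under the exponential time hypothesis. *ICALP 2020*.
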